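\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\title{\textbf{Nonuniqueness and Strong Uniqueness Theorems for Complete Mean Curvature Flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newenvironment{pf}{{\noindent\it Proof.}}{{\hfill$\Box$}\\}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\maketitle

\begin{abstract}
Chen and Yin proved that the mean curvature flow of a complete submanifold is unique among solutions with bounded second fundamental form, and they removed this bound under embeddedness assumptions. We show that it cannot be removed in general, in contrast with the Ricci flow. For every $n\geq2$ there is a properly embedded, intrinsically flat $n$-dimensional submanifold of $\R^{n+3}$, whose second fundamental form is bounded with all its derivatives, from which two different smooth solutions start, both complete at every time. For the universal cover of a round cylinder in $\R^5$, every solution on a disc is a limit of complete solutions. In the last part of the paper we prove that completeness does imply uniqueness for curves, and in every dimension when there is a tubular neighborhood of uniform width. In particular, a complete solution starting from a plane is static.
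\end{abstract}

\section{Introduction}

Let $\bar M$ be a complete Riemannian manifold and let $X_0:M^n\to\bar M$ be an immersion whose induced metric is complete. We write $A$ for the second fundamental form and $H$ for its trace. A solution of the mean curvature flow is a smooth family of immersions $X:M\times[0,T]\to\bar M$ with
\begin{equation}\label{mcf}
\frac{\partial X}{\partial t}=H,\qquad X(\cdot,0)=X_0 .
\end{equation}
We call it \emph{complete} if the induced metric $g(t)$ is complete for every $t\in[0,T]$.

Chen and Yin \cite{CY} proved that, when $\bar M$ has bounded geometry, two solutions with bounded second fundamental forms and the same initial value coincide. They then took up the problem of \emph{strong uniqueness}, in which curvature is bounded only at the initial time. By a pseudolocality theorem they solved it under two further hypotheses: the solutions are properly embedded, and $X_0(M)$ is a single graph in every ball of some fixed radius centered on it. Other uniqueness theorems restrict the growth of the curvature and the metric of the solutions \cite{LM}, or concern graphs and plane curves with graphical ends \cite{DS,ChZ}. Examples of nonuniqueness have been obtained by designing the ambient metric \cite{Pe}, and by letting the topology change at time zero \cite{BBF}.

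For the Ricci flow, completeness is enough. Strong uniqueness theorems were proved by Chen \cite{Ch} in dimensions two and three, and recently by Huang and Peng \cite{HP} in all dimensions. In particular, a complete Ricci flow from a complete flat metric is stationary. The corresponding question for \eqref{mcf} is whether a complete solution is determined by an initial value of bounded geometry. Our first main theorem answers it in the negative. For a smooth function $h$ on $\R$ put
$$
X^h:\R^2\to\R^5,\qquad X^h(x,y)=(\cos x,\ \sin x,\ y,\ h(x),\ 0).
$$

\begin{thm}\label{main}
Let $T>0$. There is a smooth function $h$, with $h'>0$, $h(\R)=\R$ and $h^{(j)}$ bounded for each $j\geq1$, such that $X^h$ is the initial value of a complete solution of \eqref{mcf} on $\R^2\times[0,T]$ whose second fundamental form is unbounded at every time $t>0$.
\end{thm}

This $X^h$ is a proper embedding, its metric is flat, and all derivatives of its second fundamental form are bounded. It is the product of a curve with a line, so it also has the usual short time solution with bounded curvature. The two solutions differ at every positive time. Products with $\R^{n-2}$ give examples in all dimensions $n\geq2$.

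For the universal cover of the cylinder we prove more: completeness places no restriction on the local behavior of the flow, up to approximation.

\begin{thm}\label{runge}
Let $X_0(x,y)=(\cos x,\sin x,y,0,0)$, let $T>0$, and let $D\subset\R^2$ be a closed disc. Every solution of \eqref{mcf} defined near $D\times[0,T]$ is the limit in $C^\infty(D\times[0,T])$ of complete solutions on $\R^2\times[0,T]$ with initial value $X_0$.
\end{thm}

In these examples $n\geq2$, and distant parts of the surface come arbitrarily close to each other. The next two theorems show that both features are needed.

\begin{thm}\label{tube}
Let $\bar M$ be complete, with bounded curvature and positive injectivity radius. Let $X^*$ be a solution of \eqref{mcf} on $M^n\times[0,T]$ with bounded second fundamental form. Suppose that each $X^*(\cdot,t)$ is a proper embedding whose normal exponential map is injective on the vectors of length less than a fixed $r_0>0$. Then every complete solution with the same initial value coincides with $X^*$.
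\end{thm}

The competing solution is not assumed to be proper or embedded. For example, a complete solution starting from a plane is static, which answers the analogue of the question of \cite{Ch} about Euclidean space. Also, the flow of the embedded cylinder is unique although that of its universal cover is not.

\begin{thm}\label{curves}
Let $X^*$ be a complete solution of \eqref{mcf} on $\R\times[0,T]$, immersed in a Euclidean space, with bounded curvature. Then every complete solution with the same initial value coincides with $X^*$.
\end{thm}

We do not decide whether there are examples as in Theorem \ref{main} in codimension one or two, or with $X$ a proper map.

The outline of our construction is that of Nadirashvili's bounded complete minimal surface \cite{Na}. A solution on a disc is approximated by a solution on a larger disc, whose boundary is farther away at every time. For the flow we meet two difficulties.

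The first is to move the boundary away without losing its influence on the interior. We do this by winding the edge of the surface into a long, tiny spiral. The model is a rotating soliton of the curve shortening flow, of the kind studied in \cite{AAAW}.

The second is that such a spiral draws in new points through its outer edge, while in \eqref{mcf} every point must come from the initial surface. Going backward in time, we cut the new part into small discs, each tied to the rest by a thin ribbon, and carry each disc to an unused sheet of $X_0$. Thin sets can be moved almost freely, as in Gromov's theory of flexibility \cite{Gr}. The cutting is done by a small fast oscillation, whose mean effect on the points of the surface is a tangential drift, like the Stokes drift of a water wave.

The paper is arranged as follows. Section 2 contains three lemmas for correcting and joining solutions. In Section 3 we transport discs and ribbons, and in Section 4 we do the cutting. The spiral is constructed in Section 5. Theorems \ref{main} and \ref{runge} are proved in Section 6. Theorems \ref{tube} and \ref{curves} are proved in Section 7, which is independent of the rest.

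\section{Preliminary estimates}

In Sections 2--6 the ambient space is $\R^5$ and $X_0=X^h$, where $h'$ has compact support. Note that the mean curvature of $X_0$ vanishes nowhere. Let $X^*$ be the short time solution with bounded curvature. Every local solution of \eqref{mcf} has the same Taylor series in $t$ at $t=0$ as $X^*$. A \emph{disc} is a smoothly embedded closed topological disc.

It is convenient not to fix a parametrization. A \emph{moving surface} is a Hausdorff manifold $\W$ with a time function $t$, locally modeled on $\R^2\times[0,T]$, together with a smooth map $F:\W\to\R^5$ which immerses each slice $\W_t$. There is a unique vector field $\xi$ on $\W$ such that $\xi t=1$ and $\xi F$ is normal. Its integral curves are the \emph{trajectories}. The \emph{defect} is $\mathcal E=\xi F-H$, and $F$ is a \emph{flow} if $\mathcal E=0$. It \emph{starts from $X_0$} if $\W_0$ is identified with an open subset of $\R^2$ on which $F=X_0$.

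A compact set $\Sigma$ in a slice is \emph{rooted} if all backward trajectories from $\Sigma$ reach $\W_0$. We then write $O(\Sigma)$ for their union. A rooted set has a rooted neighborhood. If $F$ is a flow starting from $X_0$ and $\Sigma\subset\W_T$ is a rooted disc, the trajectories parametrize $F$ as a solution of \eqref{mcf} near $D\times[0,T]$, for some disc $D\subset\R^2$.

Flows $(\W^i,F_i)$ \emph{approximate $F$ near} a compact set if a fixed neighborhood of that set in $\W$ is also an open subset of each $\W^i$, with the same time function and the same identification at $t=0$, and $F_i\to F$ smoothly on it. A rooted set $\Sigma$ stays rooted under close approximation near $O(\Sigma)$.

Let $u$ be a small normal field along $F$, and let $g_u$ be the metric of $F+u$. Then $F+u$ is a flow if and only if $\xi(F+u)-g_u^{ij}\nabla_i\nabla_j(F+u)$ is tangent to $F+u$. Projecting along this tangent plane to the normal space of $F$, we obtain
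\begin{equation}\label{graph}
Lu=-\mathcal E+Q(u),\qquad Lu=\nabla_\xi u-\triangle u-\langle A_{ij},u\rangle A^{ij}.
\end{equation}
Here $\nabla$ is the normal connection,
$$
Q(u)=(g_u^{ij}-g^{ij})\nabla_i\nabla_ju+O(|u|^2+|\nabla u|^2),\qquad g_u-g=O(|u|+|\nabla u|^2).
$$

\begin{lem}\label{correct}
Let $(\W,F)$ and a compact set $K\subset\W$ depend on a parameter $\e\to0$. Suppose that the following hold for some fixed $p$.
\begin{enumerate}
\item[(i)] Each point of $K$ has a neighborhood which $(F,t)$ maps diffeomorphically onto a graph over the parabolic cylinder of radius $\e^p$ about that point, intersected with $\{0\le t\le T\}$. After dilation by $\e^{-p}$, these graphs are uniformly bounded in every $C^j$.
\item[(ii)] There is a function $\varphi$ on $\W$, smooth in space and piecewise smooth and continuous in time, with $\e^p\leq\varphi\leq\e^{-p}$ and $(\xi-\triangle-|A|^2)\varphi\geq0$.
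\end{enumerate}
There is $N_0=N_0(p)$ with the following property. If $N>N_0$ and $\mathcal E=O(\e^N)$ with all derivatives in the dilated charts, then for small $\e$ there is a normal field $u=O(\e^{N-N_0})$, in the same sense, such that $u=0$ at $t=0$ and $F+u$ is a flow near $K$.
\end{lem}

\begin{pf}
Choose finitely many of the charts, with bounded overlap, whose concentric quarters cover $K$. Let $\chi$ equal $1$ near $K$, be supported in the halves of these charts, and have bounded derivatives in them. Divide $[0,T]$ so finely that the charts of three quarters size lie in the interior of a finite stack of cylinders. Each cylinder is swept out by the trajectories through a compact smooth domain.

Given $f$, solve $Lu=f$ on the cylinders in turn, with zero lateral values. The initial value is zero at $t=0$, and later it is the preceding final value extended by zero. By Kato's inequality, (ii) and the maximum principle,
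$$|u|\leq t\varphi\sup(|f|/\varphi).$$
Write $u=Gf$. By the interior Schauder estimates, $f\mapsto G(\chi f)$ is bounded from $C^\alpha$ to $C^{2,\alpha}$ of the half charts, with norm at most $\e^{-N_1}$ for some $N_1=N_1(p)$. We may also assume that
$$\|Q(u)-Q(v)\|_\alpha\leq\e^{-N_1}(\|u\|_{2,\alpha}+\|v\|_{2,\alpha})\|u-v\|_{2,\alpha}$$
for $u$ and $v$ of norm at most $\e^{N_1}$. Thus $u\mapsto G(\chi(Q(u)-\mathcal E))$ is a contraction on a ball of radius $C\e^{N-N_1}$ when $N>3N_1$. Its fixed point solves \eqref{graph} near $K$. The higher derivatives are bounded by parabolic regularity.
\end{pf}

When $|A|$ is bounded independently of $\e$, condition (ii) holds with $\varphi=e^{Ct}$.

\begin{lem}\label{formal}
Let $Z(x,y,t)$ be a moving surface defined near a compact rectangle in $\{y=0\}$. There is $Y=Z+O(y^2)$ whose defect vanishes to infinite order on this rectangle. We can take $Y=Z$ near any closed subset of the rectangle near which $Z$ is a flow. If the defect of $Z$ vanishes to infinite order at $t=0$, we can also take $Y=Z$ at $t=0$.
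\end{lem}

\begin{pf}
If the defect is $y^je(x,t)+O(y^{j+1})$, adding $y^{j+2}e/((j+2)(j+1)g^{yy})$ makes it $O(y^{j+1})$. Do this for $j=0,1,\dots$ and sum by Borel's lemma. The coefficients vanish on the stated sets.
\end{pf}

The last lemma concerns the equation $u_t=g^{ij}(\nabla u)u_{ij}$ of graphs over a plane.

\begin{lem}\label{control}
Let $B'\Subset B$ be bounded smooth plane domains, and let $\bar u$ be a solution on $\bar B\times[a,b]$. If two solutions $u^0,u^1$ are sufficiently close to $\bar u$ in $C^4$, there is a smooth solution on $B'\times[a,b]$ which equals $u^0$ near $t=a$ and $u^1$ near $t=b$. It tends to $\bar u$ in $C^1$ as $u^0,u^1\to\bar u$.
\end{lem}

\begin{pf}
For $v=u-u^1$ the equation is $Lv=Q(v)$, where $L$ has scalar principal part and $Q$ is quadratic. Fix a disc $\omega$ in $B\setminus\bar B'$. We use the null controllability theorem of Fursikov and Imanuvilov \cite{FI}; see also \cite{FLZ}. It says that on any time interval of length $\tau\leq1$, with Dirichlet conditions on $\partial B$, any initial value $v_0$ is driven to zero by the equation $Lv=f$, for some $f$ supported in $\omega$ with $\|f\|_{L^2}\leq e^{C/\tau}\|v_0\|_{L^2}$. The constant depends only on $B$, $\omega$, the ellipticity and the $C^2$ norms of the coefficients. The underlying Carleman estimate applies to each component of our system and absorbs the lower order coupling.

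We can make $f$ smooth. Apply the control only in the middle third of the interval, and let $\hat v$ be the solution without control. Let $\theta(t)$ pass from $1$ to $0$ within that third, and let $\eta\in C_c^\infty(B\setminus\bar B')$ equal $1$ near $\omega$. Replace $v$ by $(1-\eta)v+\eta\theta\hat v$. By interior estimates, the new $f=Lv$ satisfies $\|f\|_{C^j}\leq C_je^{C/\tau}\|v_0\|_{L^2}$. It vanishes on $B'$ and near both ends of the interval.

Now we use shrinking time intervals, as in \cite{LR}. Consider
$$Lv=\chi Q(v)+f,$$
where $\chi\in C_c^\infty(B)$ equals $1$ near $\bar B'$, and $f$ is always zero on $B'$. Start with $v=\chi(u^0-u^1)$ and switch its right side $f$ off smoothly. Then, on consecutive intervals of length $c/i^2$ which accumulate before $b$, use the above linear control for the current value of $v$. Let $e_i$ be the $C^{2,\alpha}$ norm of $v$ at the beginning of the $i$th interval. The Schauder estimates give $e_{i+1}\leq e^{Ci^2}e_i^2$, and so $e_i\leq(Ce_1)^{2^{i-1}}$. If $e_1$ is small, the process continues indefinitely, and $f$ extends smoothly by zero past the accumulation time. So does $v$.
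\end{pf}

\section{Transport of small discs and ribbons}

The $2\times5$ matrices of rank less than two have codimension four. By general position, a family of immersions of a surface $S$ into $\R^5$, given near a closed subset of $S\times[0,T]$, therefore extends to all of $S\times[0,T]$.

Let $X^\infty$ be the cylinder obtained by replacing $h$ by its constant value near $+\infty$. Let $F$ be a flow and $t_*>0$. A disc $P\subset\W_{t_*}$ which $F$ embeds as a graph is called \emph{portable} if there is a solution $Y$ of $\partial_tY=H$ near $P\times[0,t_*]$ with the following properties. For $t$ near $t_*$ it is $F$, parametrized by the trajectories. At time zero it is $X^\infty\circ\iota$ for an embedding $\iota$ into $\R^2$. We require such a $Y$ for each orientation of $\iota$. Subsets of portable discs are also called portable.

If we translate $\iota$ far to the right by a multiple of $(2\pi,0)$, then $Y(\cdot,0)=X_0\circ\iota$, and $\iota(P)$ misses any given compact set. This is the only use we make of the many sheets of $X_0$.

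\begin{lem}\label{plate}
(a) Every point of $\W_{t_*}$ lies in the interior of a portable disc.

(b) If $P$ is portable for $F$ and $F_i$ approximate $F$ near $P$, then $P$ is portable for $F_i$ when $i$ is large.
\end{lem}

\begin{pf}
(a) Embed a neighborhood of the point $q$ in $\R^2$, with either orientation. Choose a family $Z$ of immersions of $\R^2$ which equals $F$ near $(q,t_*)$. Near $t=0$, and outside a compact set, let it be the shrinking cylinder that starts from $X^\infty$, brought to rest after a short time. The trajectories of $Z$ exist on all of $[0,t_*]$. Use them as coordinates, with $q$ at the origin, and apply Lemma \ref{formal}. The resulting field $\xi$ is $\partial_t+O(|y|)$.

Lemma \ref{correct} now gives a flow on $\{x^2+y^2\leq\e^2\}\times[0,t_*]$, whose initial value is a piece of $X^\infty$. Its points with $x^2+y^2\leq c\e^2$ are rooted. After dilation by $1/\e$ at $(F(q),t_*)$, this flow and $F$ converge to the same static plane. Join them by Lemma \ref{control} during $[t_*-\e^2,t_*]$. In that time the trajectory of $q$ moves by $o(\e)$. So $q$ is rooted for the joined flow, and so is a small disc about $q$.

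(b) Take a short interval ending at $t_*$ on which $Y=F$ and $F_i\to F$ near $P$. Join $Y$ to $F_i$ there by Lemma \ref{control}. The trajectories of the joined flows converge to those of $Y$.
\end{pf}

Now let $F$ start from $X_0$ and let $\Sigma^+\subset\W_{t_*}$ be a rooted disc. Let $(x,y)$ be coordinates on an annulus containing $\partial\Sigma^+$, in which $\Sigma^+$ is $\{y\leq0\}$ and $x$ runs over a circle of length greater than $20$. We extend the coordinates backward along the trajectories. Let $\iota_0$ be the embedding of a neighborhood of $\Sigma^+$ into $\R^2$ which sends each point to its root. Put
$$
P=[-1,5]\times[-b,b],\qquad I=[0,8]\times\{0\}.
$$

\begin{lem}\label{ribbon}
Suppose $P$ is portable. For $t_1<t_*$ close to $t_*$, there is a moving surface $Y$ near $(P\cup I)\times[0,t_*]$, with $\xi=\partial_t$, such that:
\begin{enumerate}
\item[(i)] $Y=F$ where $t\geq t_1$ and where $x\geq7$.
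\item[(ii)] The defect vanishes over $P$, and vanishes to infinite order over $I$.
\item[(iii)] $Y(\cdot,0)=X_0\circ\iota_1$, where $\iota_1$ is an embedding equal to $\iota_0$ for $x\geq7$. The set $\iota_1(P\cup I)$ meets $\iota_0(\Sigma^+)$ only in $\iota_0([6,8]\times\{0\})$. The points of $P$, and the points near $I$ with $y>0$, are mapped outside $\iota_0(\Sigma^+)$.
\end{enumerate}
\end{lem}

\begin{pf}
Over $P$ take the solution given by portability. Choose its root embedding with the orientation of $\iota_0$ and with image disjoint from $\iota_0(\Sigma^+)$. Join the image of $(5,0)$ to $\iota_0(6,0)$ by an arc outside the two images, which merges smoothly with $\iota_0([6,8]\times\{0\})$. Thickening the arc gives $\iota_1$ as in (iii).

Thus $Y$ is prescribed near $P$, for $x\geq7$, and for $t\geq t_1$. Choose a small $t_0>0$ so that $H\neq0$ on these parts for $t\leq t_0$. Regard a neighborhood of $P\cup I$ as a subset of $S^2$, and extend the data to a family $Z$ of immersions of $S^2$. The normal bundle has rank three, so for a generic extension the normal velocity has no zero at time $t_0$. Parametrize $Z$ by its backward trajectories.

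It remains to correct the initial value. For small $t$, glue $X^*\circ\iota_1$ to the prescribed solutions by a cutoff, and parametrize the result $Z^0$ by its forward trajectories. Its defect vanishes to infinite order at $t=0$. Consider the rectangle $R=[5,7]\times[0,t_0]$ in $\{y=0\}$. Use $Z^0$ near its bottom and $Z$ near its other sides. Let $\gamma$ be the restriction to $y=0$, and let $\nu$ be the unit tangent vector of the surface which is orthogonal to $\gamma_x$ and points toward $y>0$. Near $\partial R$, the map $\gamma$ is an immersion and $\nu$ is orthogonal to both $\gamma_x$ and $\gamma_t$.

Extend $\gamma$ to an immersion of $R$ by general position. Since $S^2$ is simply connected, $\nu$ extends to a unit normal field of $\gamma$. Glue $\gamma+y\nu$ to the given families by a cutoff. This keeps the tangent planes along $y=0$. As $\nu\perp\gamma_t$, the field $\xi$ is tangent to $\{y=0\}$.

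Finally apply Lemma \ref{formal}, which does not alter $\xi$ on $\{y=0\}$, and parametrize by backward trajectories. This composes $\iota_1$ with a diffeomorphism which preserves $I$ and its two sides, and which is the identity on $P$ and for $x\geq7$. So (iii) still holds.
\end{pf}

\section{Tracing the flow back to the initial surface}

The purpose of this section is to prove the following.

\begin{prop}\label{root}
Let $F$ be a flow starting from $X_0$, let $0<t_*<T$, and let $\Sigma,\Sigma''\subset\W_{t_*}$ be discs with $\Sigma$ rooted and contained in the interior of $\Sigma''$. Let $\mathcal K\subset\{t\geq t_*\}$ be a compact set containing $\Sigma''$. For each $j$ there are flows starting from $X_0$, defined near $O(\Sigma)\cup\mathcal K$ and arbitrarily close to $F$ in $C^j$ on that set, for which $\Sigma''$ is rooted.
\end{prop}

We shall add one small piece at a time.

\begin{lem}\label{cut}
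In the situation of Lemma \ref{ribbon}, let $0<\delta<b/2$. Let $\Sigma$ be the disc bounded by $\{y=-\delta\}$, and put $\Sigma'=\Sigma\cup([0,1]\times[-b/2,b/2])$. Let $\mathcal K\subset\{t\geq t_*\}$ be compact and contain $\Sigma'$. Then $F$ is approximated near $O(\Sigma)\cup\mathcal K$ by flows starting from $X_0$ for which $\Sigma'$ is rooted.
\end{lem}

\begin{pf}
As $t$ decreases, we run the tip of a slit along $y=0$ through $\Sigma'$. The points in its way are carried with it and laid down in two strands. These keep the two sides of the slit connected.

\emph{Step 1. A vector field near the tip.} Let $\zeta=\zeta_1+i\zeta_2=re^{i\theta}$ range over the sector $S=\{r>1/2,\ |\theta|<5\pi/4\}$ of the Riemann surface of $\log\zeta$. For a large integer $k$ and for $\mu\geq0$, define real harmonic functions by
\begin{gather*}
p_1+iq_1=\zeta^{-k-i/2},\qquad p_2-iq_2=\zeta^{-k+i/2},\\
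p_3=\sqrt\mu\,\mathrm{Re}\,\zeta^{-k},\qquad q_3=c_k\sqrt\mu\,\mathrm{Re}\,(\zeta-2)^{-k}.
\end{gather*}
The field
$$
B_\mu=(1,0)+\sum_{m=1}^3(p_m\nabla q_m-q_m\nabla p_m)
$$
has no divergence. The flux of its term $m=3$ through the unit circle is $2\pi kc_k\mu$ times the coefficient of $\zeta^k$ in $(\zeta-2)^{-k}$. Choose $c_k$ so that this flux is $-2\mu$. Off the ray $[2,\infty)$ we then have $B_\mu=(\partial_2\psi_\mu,-\partial_1\psi_\mu)$, where
$$
\psi_\mu=r\sin\theta-r^{-2k}\sinh\theta+\mu\hat\psi .
$$
The function $\hat\psi$ is odd in $\theta$. It equals $-1$ on $\theta=\pi$, and tends to $-1$ as $r\to\infty$ with $\theta>0$.

We need the orbits of $-B_\mu$. For $\mu=0$ there is a hyperbolic saddle at $\zeta=1$, which attracts along the real axis. Its unstable manifold is the curve
$$
\mathcal C_0=\{r^{2k+1}=\sinh\theta/\sin\theta,\ |\theta|<\pi\}.
$$
The closed exterior of $\mathcal C_0$ is invariant and lies in $\{r\geq1,\ |\theta|<\pi\}$. Since $\partial_r\psi_0>0$ for $0<\theta\leq\pi$, the quantity $|\theta|$ increases along every orbit there which is off the axis. So each orbit in the closed exterior either tends to the saddle or escapes to $\zeta_1=-\infty$.

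Fix a small $\mu_0>0$. For $0\leq\mu\leq\mu_0$ the saddle persists on the axis. Its unstable manifold $\mathcal C_\mu$ lies in $\{\psi_\mu=0\}$ and stays in $\{r>3/4,\ |\zeta-2|>1/2\}$. It cannot reach $\theta=\pm\pi$, where $\psi_\mu\neq0$. Along its two branches, $\zeta_1\to-\infty$ and $\zeta_2\to\pm\mu$. Consequently
\begin{equation}\label{gap}
\mathcal C_{\mu_0}\ \text{lies in }\{|\theta|<\pi\},\text{ at positive distance from the rays }\theta=\pm\pi .
\end{equation}

\emph{Step 2. An oscillation with drift $B_\mu$.} Take $t_1$ from Lemma \ref{ribbon} and $t_2\in(t_1,t_*)$. Let $a(t)$ be affine with $a(t_1)=8$ and $a(t_2)=-2$. Let $\Lambda(t)$ be the upper triangular matrix with positive diagonal for which $\Lambda^T\Lambda$ is the metric at $(a(t),0)$. Put
$$
\zeta=\e^{-1}\Lambda(t)\,(x-a(t),\,y),\qquad \alpha(t)^2=-\dot a\,\Lambda_{11}(t).
$$
Let $\mu(t)\in[0,\mu_0]$ have a smooth square root, with $\mu=0$ for $a\leq2$ and $\mu=\mu_0$ for $a\geq3$.

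For $t_1\leq t\leq t_2$, remove from $\W_t$ the slit $[-3,a(t)]\times\{0\}$ and the disc $|\zeta|\leq1/2$. When $a\geq2$, also remove the disc $|\zeta-2|\leq1/4$. Continue each side of the slit across it, on a sheet of its own, by an open strip of width $c_0\e$. We call these two strips the \emph{lips}. If $c_0$ is small, the resulting surface is contained in $S$ near the tip.

In an orthonormal normal frame with first vector $\nu_1$, put
$$
V_0=\alpha(t)\chi_\e(t)\sum_{m=1}^3\sqrt{2/m}\,(p_m\cos m\tau+q_m\sin m\tau)\,\nu_1,\qquad \tau=\e^{-3/2}t .
$$
Here $q_3$ is cut off inside $|\zeta-2|<1/4$. The cutoff $\chi_\e$ is supported where $-1<a<8$, and equals $1$ there except on two end intervals of length $\e^{3/2}$. Where $\chi_\e=1$, the mean of $-\langle\partial_\tau V_0,\nabla V_0\rangle$ over $\tau$ is $\alpha^2(B_\mu-(1,0))$.

We improve $F+\e^{5/4}V_0$ to an accurate approximate solution. Let $\Gamma^j$ be the class of functions on $S\times[t_1,t_2]$ which, with all their derivatives by $r\nabla_\zeta$ and $\e^{3/2}\partial_t$, are $O(r^{-j})$ uniformly in $\e$. For $u=\e^{5/4}V$ and $r\leq2\e^{-1/2}$, equation \eqref{graph} becomes
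\begin{equation}\label{tip}
\triangle_\zeta V+\e^{1/2}\mathcal Q(V)=0 .
\end{equation}
Indeed, the time derivative contributes $\e^2\partial_t+O(\e)\nabla_\zeta$, the metric differs from the Euclidean one by $O(\e r+\e^{1/2})$, and the lower order terms carry a factor $\e$. We cut $\mathcal Q$ off for larger $r$. Then $\mathcal Q(0)=0$, and $\mathcal Q$ is Lipschitz on bounded subsets of $\Gamma^j$, with a loss of two derivatives, for each $j>0$.

The Laplacian has a right inverse $\Gamma^{j+2}\to\Gamma^j$ which acts at fixed $t$. To obtain it, pass to the variables $(\log r,\theta)$, extend the data to a wider infinite strip, and solve the Dirichlet problem with weight $r^{-j}$. This is possible whenever $j$ is not a multiple of $\pi$ divided by the width.

The function $V_0\in\Gamma^k$ is harmonic outside the removed discs. Remove the remaining error in \eqref{tip} $J$ times by these inverses. Each step gains a factor $\e^{1/2}$ and loses two powers of decay. Taking $k=3J$ with $J$ large, we get $V\in V_0+\e^{1/2}\Gamma^J$, with the same time support as $\chi_\e$. Cut $V$ off where $r$ is of order $\e^{-1/2}$. Then $F'=F+\e^{5/4}V$ has defect $O(\e^{J/2-1})$ on the slit surface.

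\emph{Step 3. The trajectories.} Write $\mathbf x=(x,y)$ and $u=\e^{5/4}V$. The trajectories of $F'$ satisfy $g'_{ij}\dot{\mathbf x}^j=-\langle F_t+u_t,F_i+u_i\rangle$. Since $\langle F_t,F_i\rangle=0$ and $\langle u_t,F_i\rangle=-\langle u,F_{it}\rangle$, we have $|\dot{\mathbf x}|\leq Cr^{-2}$. Where $\chi_\e=1$, we have more precisely
\begin{equation}\label{drift}
\Lambda\dot{\mathbf x}=-\langle\partial_\tau V_0,\nabla_\zeta V_0\rangle+O(\e^{1/4}r^{-2}).
\end{equation}
A \emph{pseudo-trajectory} is a curve whose velocity differs from that of a trajectory by at most $\e^{10}$. We follow the pseudo-trajectories from $\Sigma'$ backward to time $t_1$.

Fix a large $R$. While $r\geq R$, the point is slow compared with the tip, so $x-a(t)$ is monotone. Its total displacement during these times is at most $C\e/R$. Thus the tip reaches the point at most once. This happens when $a$ is within $O(R\e)$ of $[0,1]$, so that $\mu=0$, and the point arrives in the exterior of $\mathcal C_0$.

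For bounded $r$ use the time $\sigma$ with $d\sigma=-\alpha^2dt/\e$. By \eqref{drift} and the averaging theorem for ordinary differential equations, on bounded $\sigma$-intervals the curve $\zeta(\sigma)$ is uniformly $o(1)$-close to an orbit of $-B_\mu$, with $\mu$ frozen. So it either passes the tip in bounded $\sigma$-time, close to an exterior orbit, or it enters a prescribed small neighborhood of the saddle.

In the second case it may stay there for a long time while $\mu$ changes. However, $\psi_\mu/\theta$ is a coordinate transverse to $\mathcal C_\mu$. It is contracted by a fixed factor in each fixed $\sigma$-interval, up to an error $o(1)$, and therefore remains small. Hence the point can leave only along a branch of $\mathcal C_\mu$, for the current value of $\mu$. The last interval, on which $\chi_\e\neq1$, moves it by $o(\e)$.

Choose first $R$ large, then the neighborhood small, and then $\e$ small. The pseudo-trajectories stay at distance at least $c\e$ from the removed discs, and enter the lips by less than half their width. Those carried by the tip are left within $C\e$ of $I$. By \eqref{gap}, those with $x\geq7/2$ at time $t_1$ are outside the lips, at distance at least $c\e$ from the slit.

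Let $U$ be the part of the slit surface at time $t_1$ which lies over the union of the open disc bounded by $\{y=-\delta/2\}$, the interior of $P$, and the $2C\e$-neighborhood of $I$. Delete from $U$ the parts of the lips where $x\geq4$. We have shown that all the pseudo-trajectories arrive in $U$, at distance at least $c\e$ from its boundary.

\emph{Step 4. Earlier times, and the correction.} For $0\leq t\leq t_1$ let the slice be $U$. Put $F'=F$ on the lower side of the slit, including its lip, and $F'=Y$ on the upper side, including its lip. These agree for $x\geq7$, where the two sides are joined. By Lemma \ref{ribbon}(ii) the defect is $O(\e^N)$ for every $N$.

At $t=0$ use $\iota_0$ on the lower side and $\iota_1$ on the upper side. The image of the lower side lies in $\iota_0(\Sigma^+)$, apart from its lip, which is within $O(\e)$ of $\iota_0([-1,4]\times\{0\})$. By Lemma \ref{ribbon}(iii), the image of the upper side misses both sets. So $U$ is embedded in $\R^2$, and $F'$ starts from $X_0$.

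Let $K$ be the closure of the union of the pseudo-trajectories from $\Sigma'$, together with a fixed small compact neighborhood of $O(\Sigma)\cup\mathcal K$. Condition (i) of Lemma \ref{correct} holds with $p=2$. For (ii), note that near $K$ we have $|A|^2\leq C+C\e^{-3/2}r^{-3}$, with the second term present only on the support of $V$. Define $\zeta$ for $t<t_1$ by keeping $a=8$. Let $\chi$ be a cutoff independent of $\e$, which equals $1$ on the support of $V$ and is supported close to the path of the tip, in $\{t<t_2\}$. Since $\triangle_\zeta r^{-1}=r^{-3}$,
$$
(\xi-\triangle)(-\chi/r)\geq c\chi\,\e^{-2}r^{-3}-C .
$$
Thus $\varphi=e^{C't}(4-\chi/r)$ satisfies (ii) for large $C'$.

If $J$ is large, the correction given by Lemma \ref{correct} changes $\xi$ by less than $\e^{10}$. The backward trajectories of the corrected flow from $\Sigma'$ are then pseudo-trajectories. They stay in $K$ and reach $t=0$. Near $O(\Sigma)\cup\mathcal K$ we have $F'=F$. The corrected flows converge to $F$ there in $C^{2,\alpha}$, and hence smoothly by parabolic regularity.
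\end{pf}

\noindent\textbf{Proof of Proposition \ref{root}.}
Cover $\Sigma''$ by the interiors of finitely many portable discs, and add these discs to $\mathcal K$. Choose coordinates $(x,y)$ near the annulus between $\partial\Sigma$ and $\partial\Sigma''$, in which these curves are $y=0$ and $y=1$. Raise the boundary from $y=0$ to $y=1$ in thin horizontal layers, and divide each layer by a fine partition of unity in $x$. This gives discs $\Sigma_i=\{y\leq f_i(x)\}$, where each $f_i$ has small oscillation, and $f_{i+1}-f_i\geq0$ is small and has short support.

Suppose $\Sigma_i$ is rooted. Then so is $\{y\leq f_i+\delta\}$ for small $\delta$. Replace $y$ by $y-f_i-\delta$, and change $x$ affinely so that $f_{i+1}-f_i$ is supported in $[0,1]$. If the subdivision is fine enough, we can choose $b$ so that $\Sigma_{i+1}\subset\Sigma'$ and $P$ lies in one of the portable discs. Lemma \ref{cut} gives a flow for which $\Sigma_{i+1}$ is rooted. By Lemma \ref{plate}(b), we can choose it so that all the discs of the cover remain portable. The proposition follows after finitely many steps. \hfill$\Box$

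\section{Moving the boundary away}

\begin{prop}\label{spiral}
Let $F$ be a flow starting from $X_0$, and let $D_t\subset\W_t$, $0\leq t\leq T$, be a smooth family of discs. For small $\e$ there are flows $F_\e$ starting from $X_0$, which approximate $F$ near any compact subset of $\bigcup_t\operatorname{int}D_t$, with the following property. Each slice with $t>0$ contains the disc obtained by attaching an annulus $\{0\leq s\leq8/\e\}\times S^1$ to $\partial D_t$, and on this annulus
$$
|\nabla s|\leq2/\e,\qquad \xi s<0\ \text{ at }s=4/\e,\qquad |A|\geq c/\e\ \text{ at }s=0 .
$$
\end{prop}

We first describe the model. For a complex function $w(s)$ consider
$$
w''=iw-\lambda w',\qquad\lambda=\langle iw,w'\rangle .
$$
The origin is a hyperbolic equilibrium. Take a nonzero solution which decays exponentially as $s\to-\infty$. Define $z$ by $z'=\exp(-\int_{-\infty}^s\lambda)$ and $z-s\to0$ at $-\infty$. Both $z'^2$ and $1-|w'|^2$ solve $f'=-2\lambda f$, so they are equal, and the solution exists for all $s$. The curve
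$$
\gamma(s,\tau)=(z(s),\,e^{i\tau}w(s),\,0)\in\R\times\mathbb C\times\R=\R^4
$$
is parametrized by arc length. It satisfies $\mathcal D\gamma=\gamma_{ss}$, where $\mathcal D=\partial_\tau-\lambda\partial_s$, and so it is a curve shortening flow. With $\kappa=|\gamma_{ss}|$ and $p=\langle w,w'\rangle$, we compute
\begin{equation}\label{soliton}
\lambda'=\kappa^2=p^2+|w|^2z'^2,\qquad p'=1-z'^2-\lambda p .
\end{equation}
Thus $\lambda$ is positive and increasing, and $z'$ decays exponentially at $+\infty$. If $\lambda$ had a finite limit, $p$ would have a positive limit, contrary to \eqref{soliton}. So $\lambda\to\infty$, and \eqref{soliton} gives $\lambda p\to1$. Hence
$$
\lambda\sim|w|\sim\kappa^{-1}\sim(3s)^{1/3}\qquad(s\to+\infty).
$$
The curve is a straight half line which winds out into a plane spiral. Its length up to radius $\rho$ is of order $\rho^3$. After scaling by $\e$, a piece of length one fits in a ball of radius $O(\e^{2/3})$.

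Let $\rho(s)$ be smooth and positive, equal to $1$ for $s\leq0$ and to $s^{1/3}$ for large $s$. Let $S^a$ be the class of smooth functions of $(s,\tau,y,t)$, where $y\in S^1$ and $t\in[0,T]$, with the following properties. They are trigonometric polynomials in $\tau$. With all their derivatives by $\rho\partial_s$, $\rho^2\mathcal D$, $\partial_y$ and $\partial_t$, they are $O(\rho^a)$ at $+\infty$ and decay faster than any power at $-\infty$. By the interior estimates for curve shortening at scale $\rho$, the map $\gamma$ satisfies these bounds at $+\infty$ with $a=1$. Let $L_0$ be the operator $L$ of \eqref{graph} for the flow $\gamma$.

\begin{lem}\label{ode}
Let $a>1$ be irrational. For every normal field $f\in S^{a-2}$ there is a normal field $u\in S^a$ with $L_0u=f$.
\end{lem}

\begin{pf}
The variables $y,t$ are parameters, and all choices below are linear in $f$. It suffices to bound $|u|$, since the derivatives then follow from parabolic estimates at scale $\rho$. In the frame which rotates with $\gamma$, consider a Fourier mode $e^{im\tau}U(s)$. The equation becomes a system of rank three,
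\begin{equation}\label{mode}
U''+\lambda U'+\langle U,\gamma_{ss}\rangle\gamma_{ss}-imU-(\mathcal JU)^\perp=-f,
\end{equation}
where $\mathcal J$ generates the rotation and primes denote normal derivatives.

At $-\infty$ the coefficients converge exponentially to those of $U''-(im+\mathcal J)U$. So there is a rapidly decaying solution on a half line. The eigenvalues of $im+\mathcal J$ are $im$ and $i(m\pm1)$. For $|m|\geq2$, the decaying homogeneous solutions therefore form a space $E_-$ of dimension three.

At $+\infty$ the curve is planar up to exponentially small terms. Up to such terms, \eqref{mode} splits into three scalar equations
$$U''+\lambda U'+(d\kappa^2-im)U=-f,\qquad d=1,0,0 .$$
Put $U=e^{im\vartheta}V$, where $\vartheta'=1/\lambda$, and $Z=\lambda^3V'-(m^2-d)V$. Then
\begin{align*}
V'&=\lambda^{-3}\big((m^2-d)V+Z\big),\\
Z'&=-\lambda\big(Z+o(1)(|V|+|Z|)+\lambda^2e^{-im\vartheta}f\big),
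\end{align*}
where the $o(1)$ term is linear and includes the coupling. Integrate $Z$ forward from a large $s_0$. Integrate a component of $V$ forward if $m^2-d<a$, and backward from infinity if $m^2-d>a$. Since $\lambda^3\sim3s$, these operations are bounded in the norm $\sup\lambda^{-a}|\cdot|$. A Neumann series absorbs the $o(1)$ terms and gives a solution of size $O(\rho^a)$.

The initial values of the components integrated forward are free. For $|m|\leq1$ these are all six components. Then every solution is $O(\rho^a)$, and we take the one found at $-\infty$.

For $|m|\geq2$, the same argument with exponent $-3/2$ gives a three dimensional space $E_+$ of homogeneous solutions of size $O(\rho^{-3/2})$. We can match the solutions on the two half lines if $E_-\cap E_+=0$. For $U$ in this intersection, Kato's inequality and $\lambda'=\kappa^2$ give
$$
(|U|'+\lambda|U|)'\geq0 .
$$
The function in brackets tends to zero at $-\infty$, and its mean over $[0,s]$ tends to zero as $s\to+\infty$. So it vanishes, and $|U|$ is a multiple of $z'$. Since $z'\to1$ at $-\infty$, we get $U=0$.
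\end{pf}

\noindent\textbf{Proof of Proposition \ref{spiral}.}
Let $(x,y)$ be Fermi coordinates of $\partial D_t$ in $\W_t$, with $x<0$ inside. Let $\nu_1,\nu_2,\nu_3$ be an orthonormal normal frame. The map
$$
\Psi_t(x,v,y)=F(x,y,t)+\textstyle\sum_a v_a\nu_a
$$
is a local diffeomorphism for small $(x,v)\in\R^4$. At $(x,v)=0$ it pulls the metric back to $dx^2+|dv|^2+G(y,t)dy^2$. We look for a flow of the form
$$
(x,v)=\e\big(\gamma(s,\tau)+u(s,\tau,y,t)\big),\qquad \tau=t/\e^2,\qquad u=\sum_{j=1}^J\e^ju_j ,
$$
for $s\leq9/\e$. Here $u_j\in S^{1+\beta j}$ is normal to $\gamma$, and $\beta=\sqrt2$.

Modulo tangent vectors, the velocity in these coordinates is $\e^{-1}\mathcal D(\gamma+u)+\e u_t$. The tangent plane is spanned by $(\gamma_s+u_s,0)$ and $(\e u_y,1)$. Project the defect along this plane to the normal space of $\gamma$, and multiply it by $\e\rho$. The result is a smooth function, independent of $\e$, of the quantities
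\begin{gather*}
y,\quad t,\quad \gamma_s,\quad \rho\gamma_{ss},\quad \e\rho,\quad \e(\gamma+u),\quad u_s,\quad \e u_y,\\
\rho u_{ss},\quad \rho\mathcal Du,\quad \e\rho u_{sy},\quad \e^2\rho u_{yy},\quad \e^2\rho u_t .
\end{gather*}
In each of them the coefficient of $\e^j$ is $O(\rho^{\beta j})$ at $+\infty$, with derivatives. Expand in powers of $\e$. The constant term vanishes because $\gamma$ is a flow. The coefficient of $\e^j$ is $\rho(L_0u_j-f_j)$, where $f_j$ is determined by $u_1,\dots,u_{j-1}$ and is $O(\rho^{\beta j-1})$. It decays rapidly at $-\infty$, because $\{v=0\}$ is an exact flow and $\gamma-(s,0)$ decays exponentially. Thus $f_j\in S^{\beta j-1}$, and Lemma \ref{ode} supplies $u_j$.

For $s\leq9/\e$ we have $\e\rho^\beta\leq C\e^{1/2}$. By Taylor's theorem the defect is $O(\e^{J/2-1})$. Cut off $\gamma+u-(s,0)$ where $-s$ is of order $\e^{-1/2}$. This costs less than any power of $\e$, and joins the surface to $F$ with $x=\e s$.

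Condition (i) of Lemma \ref{correct} holds with $p=2$. To verify (ii), let $f$ be a function of $s$ alone. The same expansion and $\lambda'=\kappa^2$ give
$$
\e^2(\xi-\triangle-|A|^2)f=-(f'+\lambda f)'+\mathcal R(f),
$$
where
\begin{equation}\label{rem}
|\mathcal R(f)|\leq
\begin{cases}
C\e\rho^{\beta-2}(|f|+\rho|f'|+\rho^2|f''|),& s\geq0,\\
C\e|f'|+C\e(1+|s|)^{-5}(|f|+|f''|)+C\e^2|f|,& s\leq0 .
\end{cases}
\end{equation}
Choose $\eta(s)>0$ with $\eta'<0$, such that $\eta=1/\lambda$ near $+\infty$ and $\eta'=-|s|^{-3}$ near $-\infty$. Put
$$
\psi(s)=z'(s)\int_0^s\frac{\eta}{z'},\qquad\text{so that}\qquad \psi'+\lambda\psi=\eta .
$$
At $+\infty$ we have $\psi\sim\lambda^{-2}$ and $\rho|\psi'|+\rho^2|\psi''|\leq C\rho^{-2}$, while $-\eta'\sim\lambda^{-4}$. For $s\leq0$ we have $|\psi|\leq C|s|$ and $|\psi'|+|\psi''|\leq C$. Let
$$
f=z'+b\,\e\,\chi(b\e s)\,\psi ,
$$
where $b$ is a large constant, and $\chi$ equals $1$ on $[-c,\infty)$ and $0$ on $(-\infty,-2c]$. We fix $c$ so small that $f\geq z'(0)/2$ for $s\leq0$. For $s\geq0$ we have $f\geq c\e\rho^{-2}$.

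The term $z'$ satisfies $z''+\lambda z'=0$. By \eqref{rem}, its remainder is at most $C\e|\eta'|$, plus $C\e^2$ where $s\leq0$. The second term contributes $b\e\chi|\eta'|$, with a relative error $o(1)$ for $s\geq0$ and an absolute error $C_b\e^2$ for $s\leq0$. Where $\chi\neq1$, we have $\e|\eta'|\leq C_b\e^2$. So for large $b$, the quantity $(\xi-\triangle-|A|^2)f$ is nonnegative for $s\geq0$ and is at least $-C_b$ for $s\leq0$. Farther inside, $f-1$ is exponentially small, and we cut it off. Thus $\varphi=e^{C't}f$ satisfies (ii).

Apply Lemma \ref{correct} with $J$ large, and delete from the initial slice the closed set where the surface was modified. The asserted inequalities follow from those of the model, since $\xi s=-\e^{-2}(\lambda+o(1))$ and $\kappa(0)>0$. \hfill$\Box$

\section{Proof of the nonuniqueness theorems 1.1 and 1.2}

\begin{prop}\label{step}
Let $X$ be a solution of \eqref{mcf} near $D\times[0,T]$, where $D\subset\R^2$ is a disc, and let $j\geq1$. There are a disc $\tilde D$, containing $D$ and the ball of radius $j$ about the origin, and a solution $\tilde X$ of \eqref{mcf} near $\tilde D\times[0,T]$, such that:
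\begin{enumerate}
\item[(i)] $\tilde X$ is as close as we wish to $X$ in $C^j(D\times[0,T])$;
\item[(ii)] the distance from $D$ to $\partial\tilde D$ exceeds $1$ at every time $t\in[0,T]$;
\item[(iii)] $\max_{\tilde D}|A|>j$ at every time $t\geq1/j$.
\end{enumerate}
\end{prop}

\begin{pf}
Choose discs $D\Subset D^+\Subset D'\Subset D''$. We require that $X$ be defined near $D^+$, that $D'$ contain the ball of radius $j$, and that $\partial D'$ have distance greater than $2$ from $D$ at time zero. Glue $X$ to $X^*$ by a cutoff just outside $D^+$. The defect vanishes to infinite order at $t=0$. For small $t_0<1/j$, Lemma \ref{correct} therefore gives a flow near
$$(D^+\times[0,T])\cup(D''\times[0,2t_0])$$
which is close to $X$ over $D^+$. For $t\leq t_0$, the distance from $D$ to $\partial D'$ still exceeds $2$. At time $t_0$ there is a rooted disc $\Sigma\Subset D''$ such that $O(\Sigma)$ contains a neighborhood of $D'\times[0,t_0]$.

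Apply Proposition \ref{spiral} to a family $D_t$ which equals $D''$ for $t\leq t_0$ and shrinks to $D^+$ by the time $2t_0$. For $t\geq t_0$, let $\Omega_t\subset\Omega'_t$ be the discs bounded by $s=4/\e$ and by $s=8/\e$. Forward trajectories cannot leave the family $\Omega_t$. Every curve from $D_t$ to $\partial\Omega_t$ has length at least $2$, and $\max_{\Omega_t}|A|>j$. Choose times $t_0<t_1<\dots<t_l=T$ such that the backward trajectories from $\Omega_{t_{i+1}}$ stay in the interior of $\Omega'_t$ for $t_i\leq t\leq t_{i+1}$. All these properties persist under close approximation, with the lower bound $2$ replaced by $3/2$.

By Proposition \ref{root} we make $\Omega'_{t_0}$ rooted, approximating the flow on $O(\Sigma)\cup\bigcup_{t\geq t_0}\Omega'_t$. Then $\Omega_{t_1}$ is rooted. Moreover $O(\Omega_{t_1})$ contains $O(\Sigma)$, and contains $\Omega_t$ for $t_0\leq t\leq t_1$. Next we make $\Omega'_{t_1}$ rooted, approximating on $O(\Omega_{t_1})\cup\bigcup_{t\geq t_1}\Omega'_t$. After $l$ such steps $\Omega_T$ is rooted.

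Let $\tilde D$ be its set of roots, and let $\tilde X$ be the parametrization by trajectories. The set $O(\Omega_T)$ contains $D'\times[0,t_0]$ and all $\Omega_t$ with $t\geq t_0$. This gives (i)--(iii).
\end{pf}

\noindent\textbf{Proof of Theorem \ref{runge}.}
Apply Proposition \ref{step} repeatedly, beginning with a large $j$. We obtain discs $D_j$ which exhaust $\R^2$, and solutions $X_j$ near $D_j\times[0,T]$. If the errors in (i) decrease fast enough, the $X_j$ converge locally smoothly to a solution on $\R^2\times[0,T]$, as close as we wish to the given one on $D\times[0,T]$. We can also ensure that (iii) survives in the limit, and that the distance from $D_j$ to $\partial D_{j+1}$ is at least $1/2$ for all $j$ and $t$. A divergent curve crosses infinitely many of these annuli. So each $g(t)$ is complete. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
Begin with $h=0$. Lemma \ref{plate}(a), applied to a static plane with $t_*=T$, gives a solution near $D\times[0,T]$ for some small disc $D$. We iterate Proposition \ref{step} as before, but change $h$ after each step.

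Choose $L\geq j$ so that $(-L,L)$ contains the support of $h'$ and the projection of the current disc to the $x$-axis. Add to $h'$ two translates of a fixed nonnegative bump function, one in $(L,L+1)$ and one in $(-L-1,-L)$, keeping $h(0)$ fixed. This does not affect the current solution. Then add to $h'$ a very small nonnegative function of compact support which is positive on $[-L,L]$. Add the resulting change of $h$ to the fourth component of the solution. By Lemma \ref{correct} and a reparametrization, this can be corrected to a solution with the new initial value, with an arbitrarily small error.

If the small changes are summable in every $C^j$, the functions $h$ converge to a function with the stated properties. The solutions converge to a complete solution starting from $X^h$. By (iii), its second fundamental form is unbounded at every positive time. \hfill$\Box$

\section{Strong uniqueness theorems}

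For any solution of \eqref{mcf}, put $E(x,t)=\int_0^t|H|^2(x,t')\,dt'$. The evolution of the volume element and the Cauchy--Schwarz inequality give
\begin{equation}\label{cost}
d\mu_t=e^{-E}d\mu_0,\qquad d_{\bar M}\big(X(x,t_1),X(x,t_2)\big)^2\leq(t_2-t_1)\,E(x,t_2)
\end{equation}
for $t_1\leq t_2$. Thus a part of $M$ which moves far in a short time loses nearly all its volume.

We also need a property of the distance to a smooth flow, which goes back to Ambrosio and Soner \cite{AS}. For an $n$-plane $\Pi$ we use the same letter for the orthogonal projection onto it, and write $\tr_\Pi$ for the trace over it.

\begin{lem}\label{dist}
Let $X^*$ be as in Theorem \ref{tube}, and let $\sigma(\cdot,t)$ be the distance to $X^*(M,t)$. There is $r_1>0$ such that, for every $b>0$ and every $n$-plane $\Pi$,
$$
\partial_t\sigma^2-\tr_\Pi\bar\nabla^2\sigma^2+b\,|\Pi\bar\nabla\sigma^2|\leq C_b\,\sigma^2\qquad\text{where }\sigma<r_1 .
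$$
\end{lem}

\begin{pf}
By continuity we may assume $\sigma>0$. Let $e=\bar\nabla\sigma$. By parallel transport from the nearest point, split $e^\perp$ into a tangential part $\mathcal T$ and a normal part $\mathcal N$, and put $A^e=\langle A,e\rangle$. Then $\partial_t\sigma=-\tr A^e$, and the Jacobi equation gives
$$
\bar\nabla^2\sigma=\big(-A^e|_{\mathcal T}\big)\oplus\big(\sigma^{-1}\mathrm{Id}|_{\mathcal N}\big)+O(\sigma).
$$
Put $\theta^2=\tr(\Pi\mathcal N)$. The form $\mathcal T-\mathcal T\Pi\mathcal T$ is nonnegative and has trace $\theta^2+|\Pi e|^2$. Hence
$$
\partial_t\sigma-\tr_\Pi\bar\nabla^2\sigma\leq C(\sigma+\theta^2+|\Pi e|^2)-\theta^2/\sigma .
$$
For small $\sigma$ this yields $\partial_t\sigma^2-\tr_\Pi\bar\nabla^2\sigma^2\leq C\sigma^2-|\Pi e|^2$. The lemma follows from Young's inequality.
\end{pf}

\noindent\textbf{Proof of Theorem \ref{tube}.}
Let $\phi$ be a smooth nondecreasing function of $\sigma$ which equals $\sigma^2$ for $\sigma\leq r_1/3$ and is constant for $\sigma\geq r_1/2$. It satisfies the inequality of Lemma \ref{dist} on all of $\bar M$. Since the curvature of $\bar M$ is bounded, there is a smooth function $\psi$, with bounded gradient and Hessian, which differs from the distance to a fixed point by a bounded amount. By the tubular neighborhood and volume comparison, the volume of $X_0(M)$ in balls of $\bar M$ grows at most exponentially. Fix $b$ such that $\int_Me^{-b\psi(X_0)}d\mu_0<\infty$. The function $f=\phi e^{-b\psi}$ satisfies $f_t-\tr_\Pi\bar\nabla^2f\leq Cf$ for all $\Pi$.

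Let $X$ be a complete solution, and regard $f$ as a function on $M\times[0,T]$ by means of $X$. Then
\begin{equation}\label{sub}
(\partial_t-\triangle)f\leq Cf,\qquad f(\cdot,0)=0 .
\end{equation}
By \eqref{cost}, we have $e^{-b\psi(X)}\leq Ce^{-b\psi(X_0)}e^{E/2}$. Since $|H|^2=\partial_tE$, it follows that
$$
\sup_t\int_Me^{-b\psi(X)}d\mu_t+\int_0^T\!\!\int_M|H|^2e^{-b\psi(X)}d\mu_t\,dt\leq C\int_Me^{-b\psi(X_0)}d\mu_0<\infty .
$$
So $f$, $|\nabla f|$ and $\triangle f$ are integrable on $M\times[0,T]$. As $g(t)$ is complete, Gaffney's form of the divergence theorem \cite{Ga} gives $\int_M\triangle f\,d\mu_t=0$ for almost every $t$. Integrating \eqref{sub}, we obtain
$$
\int_Mf\,d\mu_t\leq C\int_0^t\!\!\int_Mf\,d\mu_{t'}\,dt' ,
$$
and hence $f=0$. Thus $X(\cdot,t)$ is an immersion into $X^*(M,t)$. Both $X(x,\cdot)$ and $X^*(x,\cdot)$ are integral curves of the mean curvature field of these submanifolds, with the same starting point. Therefore $X=X^*$. \hfill$\Box$

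\medskip
\noindent\textbf{Proof of Theorem \ref{curves}.}
Parametrize $X_0$ by arc length, and let $\kappa_0$ bound the curvature of $X^*$. Choose $r$ small compared with $1/\kappa_0$, put $\delta=r/100$, and choose $t_0\leq T$ small compared with $\delta^2$. For a complete solution $X$, let
$$
m(x,t)=\max_{t'\leq t}|X(x,t')-X_0(x)| .
$$

\textbf{Claim.} \emph{Suppose that $x-a$ and $b-x$ lie in $[r,3r]$, that $t\leq t_0$, and that $m(a,t),m(b,t)\leq\delta$. Then $m(x,t)\leq\delta/2$.}

Initially, each subarc of $[a,b]$ is longer than its chord by at most $9\kappa_0^2r^3\leq\delta/100$. So $[a,b]$ loses at most $3\delta$ of its length by time $t$. By \eqref{cost}, the set in $[a,b]$ where $E(\cdot,t)>1$ has measure at most $6\delta$. Hence there are points $a'\in[a,a+r/2]$ and $b'\in[b-r/2,b]$ with $E\leq1$, and so with $m\leq\sqrt t$.

The arc $[a',b']$ then loses at most $2\sqrt t+\delta/100\leq\delta/50$. Repeating the argument, we find points with $m\leq\sqrt t$ on both sides of $x$, within distance $\delta/10$. By the maximum principle, the arc between them stays within $\delta/10+\sqrt t$ of $X_0(x)$. This proves the claim.

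Let $I_j=[jr,(j+1)r]$, and let $\tau_j>0$ be the first time at which $m=\delta$ somewhere on $I_j$, with $\tau_j=\infty$ if there is no such time. Suppose that $\tau_j\leq t_0$ for some $j$. By the claim, every such $\tau_j$ is strictly larger than $\tau_{j-1}$ or $\tau_{j+1}$. After reversing $x$ if necessary, the $\tau_j$ are therefore strictly decreasing and less than $t_0$ for large $j$.

For large $j$ and $x\in I_j$, the claim gives $m(x,\tau_{j+1})\leq\delta/2$. It also gives $m(x,\tau_{j-2})>\delta$. Otherwise we could apply it with $a=(j-3)r$ and $b=x$, and find that $m\leq\delta/2$ on $I_{j-2}$ at time $\tau_{j-2}$. So every point of $I_j$ moves at least $\delta/2$ within a time $\Delta_j=\tau_{j-2}-\tau_{j+1}$. By \eqref{cost}, the length of $I_j$ at time $t_0$ is at most
$$re^{-\delta^2/(4\Delta_j)}\leq4r\Delta_j/\delta^2 .$$
These numbers have a finite sum, which contradicts the completeness of $g(t_0)$. We conclude that $m<\delta$ on $\R\times[0,t_0]$.

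Let $\sigma(x,t)$ be the distance from $X(x,t)$ to the arc $X^*([x-r,x+r],t)$. The nearest point is unique and lies in the interior of the arc. The computation in Lemma \ref{dist} is local, so $u=e^{-Ct}\sigma^2$ is a bounded subsolution of the heat equation along $X$, and it vanishes at $t=0$. Let $S=\sup u$. On $[x_0-r,x_0+r]\times[0,t_0]$ compare $u$ with the solution
$$4Sr^{-2}\big(|X-X_0(x_0)|^2+2t\big),$$
which is at least $S$ at the two ends. This gives $u(x_0,t)\leq4Sr^{-2}(\delta^2+2t_0)\leq S/2$ for every $x_0$. Hence $S=0$, and $X=X^*$ on $[0,t_0]$ as in the preceding proof. Repeating the argument finitely many times, we reach $T$. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{AAAW} D. J. Altschuler, S. J. Altschuler, S. B. Angenent and L. F. Wu, \emph{The zoo of solitons for curve shortening in $\R^n$}, Nonlinearity 26 (2013).
\bibitem{AS} L. Ambrosio and H. M. Soner, \emph{Level set approach to mean curvature flow in arbitrary codimension}, J. Differential Geom. 43 (1996).
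\bibitem{BBF} T. Bourni, N. Burns and M. Flook, \emph{Compact mean curvature flows from non-compact initial data}, arXiv:2610.12817.
\bibitem{Ch} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009).
\bibitem{CY} B.-L. Chen and L. Yin, \emph{Uniqueness and pseudolocality theorems of the mean curvature flow}, Comm. Anal. Geom. 15 (2007).
\bibitem{ChZ} K.-S. Chou and X.-P. Zhu, \emph{Shortening complete plane curves}, J. Differential Geom. 50 (1998).
\bibitem{DS} P. Daskalopoulos and M. S\'aez, \emph{Uniqueness of entire graphs evolving by mean curvature flow}, arXiv:2110.12026.
\bibitem{FLZ} X. Fu, Q. L\"u and X. Zhang, \emph{Carleman Estimates for Second Order Partial Differential Operators and Applications}, Springer, 2019.
\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov, \emph{Controllability of Evolution Equations}, Lecture Notes Series 34, Seoul National University, 1996.
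\bibitem{Ga} M. P. Gaffney, \emph{A special Stokes's theorem for complete Riemannian manifolds}, Ann. of Math. 60 (1954).
\bibitem{Gr} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.
\bibitem{HP} S. Huang and Z. Peng, \emph{Pseudolocality and strong uniqueness for complete Ricci flows}, arXiv:2610.18364.
\bibitem{LR} G. Lebeau and L. Robbiano, \emph{Contr\^ole exact de l'\'equation de la chaleur}, Comm. Partial Differential Equations 20 (1995).
\bibitem{LM} M.-C. Lee and J. M. S. Ma, \emph{Uniqueness theorems for non-compact mean curvature flow with possibly unbounded curvatures}, arXiv:1709.00253.
\bibitem{Na} N. Nadirashvili, \emph{Hadamard's and Calabi--Yau's conjectures on negatively curved and minimal surfaces}, Invent. Math. 126 (1996).
\bibitem{Pe} L. T. Peachey, \emph{Non-uniqueness of curve shortening flow}, preprint, 2022.
\end{thebibliography}

\end{document}
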